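\documentclass[12pt]{article}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{{\mathsf T}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\Var}{Var}

\title{The diameter of extended generalized quadrangles and extended partial geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cS$ denote an extended partial geometry with parameters $(s,t,\alpha)$ and diameter $d$. We show that
$$d\le 5\qquad\text{whenever }\alpha<t.$$
In particular, every extended generalized quadrangle with $t>1$ has diameter at most $5$. The earlier general bounds grow linearly with $s$, and examples of diameter $4$ exist. For $\alpha\ge t\ge2$ we show that $d=O(\log s)$, and this order of growth occurs. Thus the diameter can be linear in $s$ only if $t=1$.
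\end{abstract}

\section{Introduction}\label{s1}

Let $\cS$ denote an extended partial geometry with parameters $(s,t,\alpha)$, point set $X$ and diameter $d$ (the definitions are given in Section~\ref{s2}). For $\alpha=1$ this is an extended generalized quadrangle. Cameron, Hughes and Pasini \cite{chp} proved in 1990 that in this case $d\le s+1$, and Del Fra and Ghinelli \cite{dg92} determined when equality holds. For general $\alpha$, and for refinements, see \cite{dg91,hh}. Weetman \cite{wee} bounded the diameter of graphs that are locally the collinearity graph of a partial geometry. For such graphs a recent theorem of Chen \cite{chen} gives a bound of order $s/\alpha$.

For fixed $\alpha$, each of these general bounds grows at least linearly with $s$. The Johnson graphs show that this is unavoidable when $t=1$. However, no extended generalized quadrangle with $t>1$ and $d>4$ appears to have been found, and to our knowledge it has remained open whether the diameter of these geometries is bounded. Our main theorem settles this problem.

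\begin{thm}\label{main}
Let $\cS$ denote an extended partial geometry with parameters $(s,t,\alpha)$ and diameter $d$. Assume $t\ge2$. Then (i), (ii) hold.
\begin{enumerate}
\item[(i)] If $\alpha<t$ then $d\le5$. In particular, $d\le5$ if $\cS$ is an extended generalized quadrangle.
\item[(ii)] If $\alpha\ge t$ then $d\le 2\lceil\log_q(s+2)\rceil+7$, where $q=\alpha t/(t+1)\ge4/3$.
\end{enumerate}
\end{thm}

The bound in (i) is within one of the best possible (Example~\ref{ex3}). We do not decide whether $d=5$ occurs. The logarithm in (ii) cannot in general be replaced by a function of smaller order (Example~\ref{ex2}).

We obtain (i) from the following result, which also bounds the number of points.

\begin{thm}\label{main2}
Let $\cS$ denote an extended partial geometry with parameters $(s,t,\alpha)$, point set $X$ and diameter $d$. Put $\sigma=s/\alpha$ and $k=(s+1)(\sigma t+1)$. Then (i)--(iii) hold.
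\begin{enumerate}
\item[(i)] If $\sigma<t+2$ then $d\le3$ and
$$|X|\le\frac{\sigma(t-1)+2}{t+2-\sigma}\,(k+t+1).$$
\item[(ii)] If $t+2\le\sigma<t^2+2t+2$ then $d\le5$ and
$$|X|\le\frac{\sigma(t-1)+2}{t^2+2t+2-\sigma}
\left(t^2+t+1+k(t+1)+\frac{k\sigma t(s+1-\alpha)}{(\alpha+1)(t+1)}\right).$$
\item[(iii)] If $\sigma=t+2$ then $d\le4$. If $\sigma=t^2+2t+2$ then $d\le6$.
\end{enumerate}
\end{thm}

No group action is assumed, and triangles of the point graph are not required to lie in circles.

\section{Preliminaries}\label{s2}

This section contains the definitions, three groups of examples, and two known inequalities. Background on partial geometries and strongly regular graphs can be found in \cite{bvm}.

\bigskip

Let $s,t,\alpha$ denote positive integers. A {\it partial geometry} with parameters $(s,t,\alpha)$ consists of points and lines subject to the following conditions. Each line has $s+1$ points and each point is on $t+1$ lines. Two points are on at most one line. A point not on a line $\ell$ is collinear with exactly $\alpha$ points of $\ell$. Note that $\alpha\le t+1$. The geometry is a {\it generalized quadrangle} if $\alpha=1$, a {\it net} if $\alpha=t$, and the dual of a Steiner $2$-design if $\alpha=t+1$. Throughout the paper we write
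\begin{equation}\label{par}
\begin{gathered}
\sigma=s/\alpha,\qquad \lambda=s(t+1),\qquad \beta=s+t+1-\alpha,\\
k=(s+1)(\sigma t+1),\qquad b=(t+1)(\sigma t+1).
\end{gathered}
\end{equation}
There are $k$ points and $b$ lines, and each point is collinear with $\lambda$ others.

Let $N$ denote the incidence matrix, with rows indexed by the points, and let $J$ denote an all ones matrix. The axioms give
\begin{equation}\label{NNN}
NN^\T N=\beta N+\alpha J.
\end{equation}
The all ones vector is an eigenvector of $N^\T N$, with eigenvalue $(s+1)(t+1)=\beta+st+\alpha$. By (\ref{NNN}), the eigenvalues of $N^\T N$ on its orthogonal complement lie in $\{0,\beta\}$. The same statements hold for $NN^\T$. Write $\Sigma(u)$ for the sum of the entries of a vector $u$. Since $(st+\alpha)/b=\alpha/(t+1)$ and $(st+\alpha)/k=\alpha/(s+1)$, we obtain
\begin{align}
\|Nu\|^2&\le\beta\|u\|^2+\frac{\alpha}{t+1}\,\Sigma(u)^2,\label{lines}\\
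\|N^\T g\|^2&\le\beta\|g\|^2+\frac{\alpha}{s+1}\,\Sigma(g)^2\label{points}
\end{align}
for all real vectors $u$ on the lines and $g$ on the points.

\bigskip

Now let $\cS$ consist of a nonempty set $X$ of {\it points} and a family of subsets of $X$, called {\it circles}. The {\it point graph} $\Gamma$ has vertex set $X$, and two distinct points are adjacent whenever some circle contains both. Let $\partial$ denote the distance in $\Gamma$, and set
$$\Gamma_i(x)=\{y\in X\mid\partial(x,y)=i\},\qquad B_i(x)=\{y\in X\mid\partial(x,y)\le i\}.$$
The {\it residue} $\cS_x$ has point set $\Gamma_1(x)$. Its lines are the sets $c\setminus\{x\}$, where $c$ is a circle containing $x$.

\begin{defn}
We call $\cS$ an {\it extended partial geometry} with parameters $(s,t,\alpha)$ whenever $\Gamma$ is connected and every residue is a partial geometry with parameters $(s,t,\alpha)$. If $\alpha=1$ we call $\cS$ an {\it extended generalized quadrangle} of order $(s,t)$. The {\it diameter} of $\cS$ is the diameter of $\Gamma$.
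\end{defn}

From now on $\cS$ is an extended partial geometry with parameters $(s,t,\alpha)$. We do not assume that $X$ is finite. The graph $\Gamma$ is regular with valency $k$. Each circle has $s+2$ points, two adjacent points lie in $t+1$ circles, and two circles share at most two points.

A connected graph that is locally the collinearity graph of a generalized quadrangle of order $(s,t)$ is the point graph of an extended generalized quadrangle, the circles being the maximal cliques. So our results apply to all such graphs.

We take the following graphs from \cite[Chapters 9 and 13]{bcn}.

\begin{exam}\label{ex1}
{\bf Johnson graphs and halved cubes.} The maximal cliques of the Johnson graph $J(2s+2,s+1)$ form an extended partial geometry with parameters $(s,1,1)$ and diameter $s+1$. For $s\ge2$, take as points the even weight vertices of the $(s+2)$-cube and as circles the neighbourhoods of the odd weight vertices. This gives parameters $(s,1,2)$ and diameter $\lfloor s/2\rfloor+1$.
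\end{exam}

\begin{exam}\label{ex2}
{\bf Binary alternating forms graphs.} Let $V=\mathbb F_2^n$ with $n\ge4$. Take $X=\bigwedge^2V$, and take as circles the cosets of the subspaces $v\wedge V$ $(0\ne v\in V)$. Each residue is dual to the geometry of points and lines of $PG(n-1,2)$. The parameters are $(2^{n-1}-2,2,3)$ and the diameter is $\lfloor n/2\rfloor$.
\end{exam}

\begin{exam}\label{ex3}
{\bf Two extended generalized quadrangles of diameter $4$.} The $3\cdot O_6^-(3)$ graph has $378$ vertices and is locally a generalized quadrangle of order $(4,2)$. The Patterson graph of the sporadic Suzuki group has $22880$ vertices and is locally a generalized quadrangle of order $(9,3)$. Both have diameter $4$.
\end{exam}

We will need two known results. The first is the Krein condition for the line graph of a partial geometry, and the second is Neumaier's $\mu$-bound.

\begin{thm}[\cite{cgs}]\label{krein}
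A partial geometry with parameters $(s,t,\alpha)$ and $\alpha<t$ satisfies
$$(t+1-2\alpha)\,s\le(t-1)(t+1-\alpha)^2.$$
\end{thm}

\begin{thm}[\cite{neu}]\label{mubound}
Consider a primitive strongly regular graph with smallest eigenvalue $-m$, where $m\ge2$ is an integer. Then two nonadjacent vertices have at most $m^3(2m-3)$ common neighbours.
\end{thm}

\section{The eigenvalue inequality}\label{s3}

In this section we bound the spectrum of $\Gamma$ by summing (\ref{points}) over the residues. This is Garland's method \cite{gar}, in the form of Oppenheim's descent of the spectral gap \cite{opp}. We include the proof because $X$ may be infinite.

Let $A$ denote the adjacency operator of $\Gamma$ on the real space $\ell^2(X)$, and put
$$\theta=(s+1)(\sigma-1).$$
Observe that
\begin{equation}\label{gap}
k-\theta=(s+1)\bigl(\sigma(t-1)+2\bigr)>0.
\end{equation}

\begin{lem}\label{spec}
Let $f$ denote a real function on $X$ with finite support. Then
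\begin{equation}\label{specineq}
\langle f,(A-\theta I)f\rangle\le(k-\theta)\,|X|^{-1}\,\Sigma(f)^2,
\end{equation}
where $|X|^{-1}=0$ if $X$ is infinite. If $\Sigma(f)=0$ and equality holds, then $Af=\theta f$.
\end{lem}

\begin{proof}
For $x\in X$ let $f_x$ denote the restriction of $f$ to $\Gamma_1(x)$, and let $A_x=NN^\T-(t+1)I$ denote the collinearity matrix of $\cS_x$. By (\ref{points}),
\begin{equation}\label{local}
f_x^\T A_xf_x\le(s-\alpha)\|f_x\|^2+\frac{\alpha}{s+1}\bigl((Af)(x)\bigr)^2.
\end{equation}
Two adjacent points $y,z$ are collinear in $\cS_x$ for exactly $\lambda$ points $x$, namely the other points of the $t+1$ circles on $y,z$. Summing (\ref{local}) over $x$ therefore gives
$$\lambda\langle f,Af\rangle\le(s-\alpha)k\|f\|^2+\frac{\alpha}{s+1}\|Af\|^2.$$
Multiply by $(s+1)/\alpha$, and note that $\lambda(s+1)/\alpha=k+\theta$ and $(s-\alpha)(s+1)/\alpha=\theta$. We find
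$$\langle f,(A-kI)(A-\theta I)f\rangle\ge0.$$
By continuity this holds on all of $\ell^2(X)$. Since $\|A\|\le k$, the spectrum of $A$ is contained in $(-\infty,\theta]\cup\{k\}$.

Let $E$ denote the orthogonal projection onto the kernel of $A-kI$. By the spectral theorem,
$$M=\theta I-A+(k-\theta)E$$
is positive semidefinite. For $g\in\ell^2(X)$, the number $\langle g,(kI-A)g\rangle$ is the sum of $(g(y)-g(z))^2$ over the edges $yz$. So the kernel of $A-kI$ consists of the constant functions in $\ell^2(X)$. Hence $E=|X|^{-1}J$ if $X$ is finite, and $E=0$ otherwise. Now (\ref{specineq}) is the inequality $\langle f,Mf\rangle\ge0$. Equality forces $Mf=0$, and when $\Sigma(f)=0$ this says $Af=\theta f$.
\end{proof}

\section{Balls of radius one and two}\label{s4}

In this section we apply Lemma~\ref{spec} to functions supported on small balls. Put
$$\sigma_1=t+2,\qquad\sigma_2=t^2+2t+2.$$
For $o\in X$ define functions $f_1^o,f_2^o$ on $X$ by the following table.
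$$
\begin{array}{c|cccc}
 & o & \Gamma_1(o) & \Gamma_2(o) & \text{elsewhere}\\ \hline
f_1^o & t+1 & 1 & 0 & 0\\
f_2^o & t^2+t+1 & t+1 & 1 & 0
\end{array}
$$
We begin with the residue of a point at distance $2$ from $o$.

\begin{lem}\label{count}
Let $o,x\in X$ with $\partial(o,x)=2$. Put $C=\Gamma_1(o)\cap\Gamma_1(x)$, and let $\cL$ denote the set of lines of $\cS_x$ that meet $C$. Then
\begin{equation}\label{counts}
(t+1)|C|\ge(\alpha+1)|\cL|,\qquad |\cL|\ge(t+1)^2.
\end{equation}
In particular $|C|\ge(\alpha+1)(t+1)$.
\end{lem}

\begin{proof}
Pick $z\in C$ and a circle $c$ containing $x,z$. Then $o\notin c$, since $o$ is not adjacent to $x$. So in $\cS_z$ the point $o$ is collinear with $\alpha$ points of the line $c\setminus\{z\}$. These points are adjacent to $o$, hence differ from $x$ and lie in $C$. Thus each line of $\cL$ contains at least $\alpha+1$ points of $C$. Counting the incidences between $C$ and $\cL$ gives the first inequality.

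For the second, work in $\cS_x$ and fix $z\in C$. By what we just proved, at least $\alpha(t+1)$ other points of $C$ are collinear with $z$. Each of them is on $t$ lines that miss $z$, and a line that misses $z$ contains at most $\alpha$ of them. So at least $t(t+1)$ lines of $\cL$ miss $z$. Another $t+1$ lines of $\cL$ contain $z$.
\end{proof}

The next lemma is the main step.

\begin{lem}\label{key}
Assume $s+1\ge\alpha(t+1)$. Let $o,x\in X$ with $\partial(o,x)=2$. Then
$$(Af_2^o)(x)\ge(s+1)(t+1)^2.$$
\end{lem}

\begin{proof}
Write $f=f_2^o$. Let $C,\cL$ be as in Lemma~\ref{count} and put $L=|\cL|$. For a point $w$ of $\cS_x$ let $n_w$ denote the number of lines of $\cL$ through $w$, and set $W=\{w\mid n_w>0\}$. For $w\in C$ we have $n_w=f(w)=t+1$. A point $w\in W\setminus C$ is adjacent to a point of $C$ and is not in $B_1(o)$, so $f(w)=1$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
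\Bigl(\sum_{w\in W}f(w)\Bigr)\Bigl(\sum_{w\in W}\frac{n_w^2}{f(w)}\Bigr)
\ge\Bigl(\sum_{w\in W}n_w\Bigr)^2=(s+1)^2L^2.
\end{equation}
We bound the second factor on the left. Applying (\ref{lines}) to the characteristic vector of $\cL$, and using the first inequality in (\ref{counts}), we get
\begin{align*}
\sum_{w\in W}\frac{n_w^2}{f(w)}
&=\sum_{w\in W}n_w^2-t(t+1)|C|\\
&\le\beta L+\frac{\alpha L^2}{t+1}-t(\alpha+1)L\\
&=\bigl(s+1-\alpha(t+1)\bigr)L+\frac{\alpha L^2}{t+1}.
\end{align*}
In the last line the coefficient of $L$ is nonnegative, and $L\le L^2/(t+1)^2$ by (\ref{counts}). Hence
$$\sum_{w\in W}\frac{n_w^2}{f(w)}\le\frac{(s+1)L^2}{(t+1)^2}.$$
Now (\ref{cs}) gives $\sum_{w\in W}f(w)\ge(s+1)(t+1)^2$. Since $f\ge0$ and $W\subseteq\Gamma_1(x)$, the lemma follows.
\end{proof}

\begin{lem}\label{sub}
Let $j\in\{1,2\}$, and if $j=2$ assume $\sigma\ge\sigma_1$. Let $o\in X$ and $f=f_j^o$. Then
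\begin{equation}\label{energy}
\langle f,(A-\theta I)f\rangle\ge(s+1)(\sigma_j-\sigma)\,\Sigma(f).
\end{equation}
\end{lem}

\begin{proof}
The function $f$ is nonnegative with support $B_j(o)$, so it suffices to show that
\begin{equation}\label{pointwise}
(Af)(x)-\theta f(x)\ge(s+1)(\sigma_j-\sigma)\qquad(x\in B_j(o)).
\end{equation}
Note that a point of $\Gamma_1(o)$ is adjacent to $o$ and to at least $\lambda$ points of $\Gamma_1(o)$.

First let $j=1$. For $x=o$ the left side of (\ref{pointwise}) is
$$k-\theta(t+1)=(s+1)(t+2-\sigma).$$
For $x\in\Gamma_1(o)$ it is at least
$$t+1+\lambda-\theta=(s+1)(t+2-\sigma).$$

Next let $j=2$. For $x=o$ the left side of (\ref{pointwise}) is
$$k(t+1)-\theta(t^2+t+1)=(s+1)(t^2+2t+2-\sigma).$$
For $x\in\Gamma_1(o)$ all neighbours of $x$ lie in $B_2(o)$, so
$$(Af)(x)\ge(t^2+t+1)+\lambda(t+1)+(k-1-\lambda)=(s+1)(t^2+t+\sigma t+1).$$
Subtracting $\theta(t+1)$ leaves $(s+1)(t^2+2t+2-\sigma)$. Finally let $x\in\Gamma_2(o)$. Lemma~\ref{key} applies since $s\ge\alpha(t+2)$. So the left side of (\ref{pointwise}) is at least
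$$(s+1)(t+1)^2-\theta=(s+1)(t^2+2t+2-\sigma).$$
This proves (\ref{pointwise}) in every case.
\end{proof}

We now compare two distant balls, as in Nilli's proof of the Alon--Boppana bound \cite{nil}.

\begin{lem}\label{two}
Let $j\in\{1,2\}$, and if $j=2$ assume $\sigma\ge\sigma_1$. Then (i), (ii) hold.
\begin{enumerate}
\item[(i)] If $\sigma<\sigma_j$ then $d\le2j+1$.
\item[(ii)] If $\sigma=\sigma_j$ then $d\le2j+2$.
\end{enumerate}
\end{lem}

\begin{proof}
Assume $\sigma\le\sigma_j$, and suppose that $o,p\in X$ satisfy $\partial(o,p)\ge2j+2$. We show that $\sigma=\sigma_j$ and $\partial(o,p)=2j+2$. Put
$$g=\frac{f_j^o}{\Sigma(f_j^o)}-\frac{f_j^p}{\Sigma(f_j^p)},$$
so that $\Sigma(g)=0$. The balls $B_j(o)$ and $B_j(p)$ are disjoint, and no edge joins them. By (\ref{specineq}) and (\ref{energy}),
$$0\ge\langle g,(A-\theta I)g\rangle
\ge(s+1)(\sigma_j-\sigma)\left(\frac1{\Sigma(f_j^o)}+\frac1{\Sigma(f_j^p)}\right)\ge0.$$
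Hence $\sigma=\sigma_j$, and $Ag=\theta g$ by Lemma~\ref{spec}.

Suppose $\partial(o,p)\ge2j+3$. Let $y$ denote the point at distance $j+1$ from $o$ on a shortest path from $o$ to $p$. Then $g(y)=0$. The point $y$ has a neighbour in $B_j(o)$ and none in $B_j(p)$, so $(Ag)(y)>0$. This contradicts $Ag=\theta g$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{main2}.} The bounds on $d$ are those of Lemma~\ref{two}. To bound $|X|$, take $j=1$ in (i) and $j=2$ in (ii), and fix $o\in X$. By (\ref{gap}), (\ref{specineq}) and (\ref{energy}), the set $X$ is finite and
$$|X|\le\frac{\sigma(t-1)+2}{\sigma_j-\sigma}\,\Sigma(f_j^o).$$
We have $\Sigma(f_1^o)=k+t+1$ and $\Sigma(f_2^o)=t^2+t+1+k(t+1)+|\Gamma_2(o)|$. A point of $\Gamma_1(o)$ has at most $k-1-\lambda=\sigma t(s+1-\alpha)$ neighbours in $\Gamma_2(o)$. By Lemma~\ref{count}, a point of $\Gamma_2(o)$ has at least $(\alpha+1)(t+1)$ neighbours in $\Gamma_1(o)$. Therefore
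$$|\Gamma_2(o)|\le\frac{k\sigma t(s+1-\alpha)}{(\alpha+1)(t+1)},$$
which completes the proof. \qed

\begin{remark}
The geometries of Example~\ref{ex1} have $d=4$ when $\sigma=3=\sigma_1$, and $d=6$ when $\sigma=5=\sigma_2$. So both bounds in Theorem~\ref{main2}(iii) are attained. For extended generalized quadrangles of orders $(2,2)$ and $(2,4)$, Theorem~\ref{main2}(i) gives $|X|\le36$ and $|X|\le64$, and these values occur \cite{bh}. For orders $(4,2)$ and $(9,3)$, Theorem~\ref{main2}(ii) gives $|X|\le382$ and $|X|\le24095$, while the geometries of Example~\ref{ex3} have $378$ and $22880$ points.
\end{remark}

It remains to see that Theorem~\ref{main2} covers every partial geometry with $\alpha<t$.

\begin{lem}\label{range}
If $\alpha<t$ then $\sigma<(t+1)^2$.
\end{lem}

\begin{proof}
Put $m=t+1-\alpha$, so that $m\ge2$. If $\alpha=1$ then $\sigma=s\le t^2$ by Theorem~\ref{krein}. If $\alpha\ge2$ and $m>2\alpha$, then $t+1-2\alpha=m-\alpha>m/2$. In this case Theorem~\ref{krein} gives
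$$s<2m(t-1)<\alpha(t+1)^2.$$

Now assume $m\le2\alpha$. The line graph of a residue is strongly regular, with valency $t(s+1)$ and other eigenvalues $t-\alpha$ and $-s-1$. Its complement has valency $b-1-t(s+1)=\sigma tm$ and other eigenvalues $s$ and $-m$. So in the complement two nonadjacent vertices have
$$\sigma tm-sm=\sigma m(m-1)$$
common neighbours. This number lies strictly between $0$ and the valency, so the complement is primitive. By Theorem~\ref{mubound},
$$\sigma\le\frac{m^2(2m-3)}{m-1}<2m^2.$$
Since $t+1=m+\alpha\ge3m/2$, we have $2m^2<(t+1)^2$.
\end{proof}

\section{Nets and dual designs}\label{s5}

In this section we treat the case $\alpha\ge t$, where $\sigma$ is not bounded in terms of $t$. We show that an averaging operator contracts the variance on circles. Passing from such an estimate to a diameter bound is the Bonnet--Myers argument of Liu, M\"unch and Peyerimhoff \cite{lmp}. Chen \cite{chen} used variance contraction in this way to obtain logarithmic bounds for amply regular graphs.

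All means and variances below are taken with respect to uniform distributions. Let $f$ denote a real function on $X$. For a circle $c$ let $\bar f(c)$ denote the mean of $f$ on $c$. Define
$$(Qf)(y)=\frac1b\sum_{c\ni y}\bar f(c)\quad(y\in X),\qquad
U(f)=\sup_c\ \Var_{y\in c}f(y).$$
Put
$$\rho=\frac{\beta}{(s+1)(t+1)},\qquad\text{so that}\qquad 1-\rho=\frac{st+\alpha}{(s+1)(t+1)}.$$

\begin{lem}\label{between}
For every real function $f$ on $X$ and every $y\in X$,
$$\sum_{c\ni y}\bigl(\bar f(c)-(Qf)(y)\bigr)^2\le\frac{\beta(t+1)}{\alpha}\,U(f).$$
\end{lem}

\begin{proof}
Let $g$ denote the restriction of $f$ to $\Gamma_1(y)$. Adding a constant to $f$, we may assume $\Sigma(g)=0$. For a circle $c$ on $y$ let $m_c$ denote the mean of $f$ on $c\setminus\{y\}$. Then $\sum_{c\ni y}m_c=0$, so
\begin{equation}\label{mc}
\bar f(c)-(Qf)(y)=\frac{s+1}{s+2}\,m_c.
\end{equation}
Put $R=\sum_{c\ni y}m_c^2$. By (\ref{points}) we have $(s+1)^2R\le\beta\|g\|^2$. The mean minimizes a sum of squared deviations, so
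$$\sum_{z\in c\setminus\{y\}}(f(z)-m_c)^2\le\sum_{z\in c}(f(z)-\bar f(c))^2\le(s+2)U(f).$$
Summing over the $b$ circles on $y$ gives
$$(t+1)\|g\|^2\le(s+1)R+b(s+2)U(f).$$
Combining the two bounds involving $\|g\|^2$, we find
$$(1-\rho)R\le\rho b\,\frac{s+2}{s+1}\,U(f).$$
Since $\rho b/(1-\rho)=\beta(t+1)/\alpha$, the lemma follows from (\ref{mc}).
\end{proof}

\begin{lem}\label{contract}
Assume $\alpha\ge t$. Then for every real function $f$ on $X$,
$$U(Qf)\le\frac{t+1}{\alpha t}\,U(f).$$
\end{lem}

\begin{proof}
Fix a circle $c$. For distinct $y,z\in c$ let $\Phi(y,z)$ denote the mean of $\bar f$ over the $t+1$ circles containing $y,z$. Note that $\Phi$ is symmetric. Let $h(y)$ denote the mean of $\Phi(y,z)$ over $z\in c\setminus\{y\}$.

We first claim that
\begin{equation}\label{h}
h(y)=\rho\bar f(c)+(1-\rho)(Qf)(y)\qquad(y\in c).
\end{equation}
Let $N$ denote the incidence matrix of $\cS_y$. Let $u$ denote the vector on the lines of $\cS_y$ with entries $\bar f(c')-(Qf)(y)$, where $c'$ runs over the circles on $y$. By (\ref{mc}), $u$ is a multiple of $N^\T g$ for a vector $g$ with $\Sigma(g)=0$. Hence $N^\T Nu=\beta u$ by the transpose of (\ref{NNN}). The entry of $N^\T Nu$ at $c$ is $(s+1)(t+1)\bigl(h(y)-(Qf)(y)\bigr)$. This proves (\ref{h}).

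Next we use the symmetry of $\Phi$, as in Hoeffding's variance inequality \cite{hoe}. Let $\mathbb E$ denote the mean over ordered pairs $(y,z)$ of distinct points of $c$. Adding a constant to $f$, we may assume $\mathbb E\,\Phi=0$. Then $h$ has mean $0$, and we write $v$ for its variance. We have
$$\mathbb E\bigl[\Phi(y,z)(h(y)+h(z))\bigr]=2v,\qquad
\mathbb E\bigl[(h(y)+h(z))^2\bigr]=2v-\frac{2v}{s+1}\le2v.$$
By the Cauchy--Schwarz inequality, $\mathbb E\,\Phi^2\ge2v$. On the other hand $\mathbb E\,\Phi^2-v$ is the mean over $y\in c$ of $\Var_z\Phi(y,z)$. Therefore
\begin{equation}\label{v}
v\le\max_{y\in c}\ \Var_{z\in c\setminus\{y\}}\Phi(y,z).
\end{equation}

Finally fix $y\in c$, and let $u$ be as above. Up to a term independent of $z$, the number $\Phi(y,z)$ is $(t+1)^{-1}$ times the sum of $u(c')$ over the $t$ circles $c'\ne c$ that contain $y,z$. Each such $c'$ arises from only one $z$. By the Cauchy--Schwarz inequality and Lemma~\ref{between},
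$$\Var_z\Phi(y,z)\le\frac{t\,\|u\|^2}{(t+1)^2(s+1)}\le\frac{t\rho}{\alpha}\,U(f).$$
Together with (\ref{h}) and (\ref{v}) this yields
$$\Var_{y\in c}(Qf)(y)=\frac{v}{(1-\rho)^2}\le\frac{t\rho}{\alpha(1-\rho)^2}\,U(f).$$
Since $\alpha\ge t$ we have $\beta\le s+1$, so $\rho\le1/(t+1)$. Hence $\rho/(1-\rho)^2\le(t+1)/t^2$, and the lemma follows.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{main}.} (i) By Lemma~\ref{range} we have $\sigma<t^2+2t+2$. So $d\le5$ by Theorem~\ref{main2}(i), (ii).

\medskip\noindent
(ii) Fix $o,p\in X$. Put $f(x)=\partial(o,x)$ and $f_n=Q^nf$ for $n\ge0$. On any circle the values of $f$ differ by at most $1$, so $U(f)\le1/4$. By Lemma~\ref{contract} we have $U(f_n)\le q^{-n}/4$. Hence for each circle $c$ and each $y\in c$,
\begin{equation}\label{dev}
|f_n(y)-\bar f_n(c)|\le\varepsilon_n,\qquad\text{where }\varepsilon_n=\tfrac12\sqrt{(s+2)q^{-n}}.
\end{equation}
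Since $q>1$, applying (\ref{dev}) along a path from $o$ to $p$ shows that $f_n(p)-f_n(o)\to0$.

Averaging (\ref{dev}) over the circles on $y$ gives $|f_{n+1}(y)-f_n(y)|\le\varepsilon_n$. We also have $|f_{n+1}(y)-f_n(y)|\le1$, because $|Qf-f|\le1$ everywhere and $Q$ does not increase the supremum norm. Put $r=\lceil\log_q(s+2)\rceil$, so that $\varepsilon_{r+i}\le\frac12q^{-i/2}$ for $i\ge0$. Summing the increments at $o$ and at $p$, and using $q\ge4/3$, we obtain
$$\partial(o,p)=f(p)-f(o)\le2\sum_{n\ge0}\min\{1,\varepsilon_n\}
\le2r+\frac1{1-q^{-1/2}}\le2r+4+2\sqrt3.$$
Since $4+2\sqrt3<8$, it follows that $\partial(o,p)\le2r+7$. \qed

\begin{thebibliography}{99}

\bibitem{bcn} A.~E. Brouwer, A.~M. Cohen and A.~Neumaier, {\it Distance-Regular Graphs}, Springer, Berlin, 1989.

\bibitem{bvm} A.~E. Brouwer and H.~Van Maldeghem, {\it Strongly Regular Graphs}, Cambridge University Press, Cambridge, 2022.

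\bibitem{bh} F.~Buekenhout and X.~Hubaut, Locally polar spaces and related rank 3 groups, {\it J. Algebra} 45 (1977), 391--434.

\bibitem{cgs} P.~J. Cameron, J.-M. Goethals and J.~J. Seidel, Strongly regular graphs having strongly regular subconstituents, {\it J. Algebra} 55 (1978), 257--280.

\bibitem{chp} P.~J. Cameron, D.~R. Hughes and A.~Pasini, Extended generalised quadrangles, {\it Geom. Dedicata} 35 (1990), 193--228.

\bibitem{chen} K.~Chen, Diameter bounds and finiteness of graphs from local intersection data, arXiv:2610.36620 (2026).

\bibitem{dg91} A.~Del Fra and D.~Ghinelli, Diameter bounds for locally partial geometries, {\it European J. Combin.} 12 (1991), 293--307.

\bibitem{dg92} A.~Del Fra and D.~Ghinelli, A classification of extended generalized quadrangles with maximum diameter, {\it Discrete Math.} 105 (1992), 13--23.

\bibitem{gar} H.~Garland, $p$-adic curvature and the cohomology of discrete subgroups of $p$-adic groups, {\it Ann. of Math.} 97 (1973), 375--423.

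\bibitem{hh} S.~A. Hobart and D.~R. Hughes, Extended partial geometries: nets and dual nets, {\it European J. Combin.} 11 (1990), 357--372.

\bibitem{hoe} W.~Hoeffding, A class of statistics with asymptotically normal distribution, {\it Ann. Math. Statist.} 19 (1948), 293--325.

\bibitem{lmp} S.~Liu, F.~M\"unch and N.~Peyerimhoff, Bakry--\'Emery curvature and diameter bounds on graphs, {\it Calc. Var. Partial Differential Equations} 57 (2018), article 67.

\bibitem{neu} A.~Neumaier, Strongly regular graphs with smallest eigenvalue $-m$, {\it Arch. Math.} 33 (1979), 392--400.

\bibitem{nil} A.~Nilli, On the second eigenvalue of a graph, {\it Discrete Math.} 91 (1991), 207--210.

\bibitem{opp} I.~Oppenheim, Local spectral expansion approach to high dimensional expanders, Part I: descent of spectral gaps, {\it Discrete Comput. Geom.} 59 (2018), 293--330.

\bibitem{wee} G.~M. Weetman, Diameter bounds for graph extensions, {\it J. London Math. Soc.} (2) 50 (1994), 209--221.

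\end{thebibliography}

\end{document}
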